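# A short proof that there is no infinite spin in the $n$-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yu recently proved that the normalized configuration of any colliding or parabolic cluster in the Newtonian $n$-body problem converges to a single central configuration, in every dimension and with no isolation hypothesis. We give a short proof that treats both cases together and uses only calculus and the classical Łojasiewicz gradient inequality. The Sundman–Sperling estimates and Chazy's theorem, which are steps in the earlier proof, come out as corollaries.

## 1. Introduction

### The theorem

Let $q_1(t),\dots,q_n(t)\in\mathbb R^d$ be a collision-free solution of
$$\ddot q_i=\sum_{l\ne i}m_l\frac{q_l-q_i}{r_{il}^3},\qquad r_{il}=|q_l-q_i|,\qquad m_l>0 .$$
Fix a *cluster* $\mathbf k\subset\{1,\dots,n\}$ with at least two elements. Let $c$ be its center of mass, and put $z=(q_i-c)_{i\in\mathbf k}$. Then $z$ lies in the Euclidean space
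$$X=\Big\{y\in(\mathbb R^d)^{\mathbf k}:\sum_{i\in\mathbf k} m_iy_i=0\Big\},\qquad \langle y,w\rangle=\sum_{i\in\mathbf k} m_i\,y_i\cdot w_i .$$
Norms $\|\cdot\|$ and gradients on $X$ refer to this inner product. The potential of the cluster,
$$U(y)=\sum_{i<l,\ \ i,l\in\mathbf k}\frac{m_im_l}{|y_i-y_l|},$$
is real analytic and homogeneous of degree $-1$ on the open set $\Omega\subset X$ of collision-free configurations. A point $p\in\Omega$ is a *central configuration* if $\nabla U(p)=-\lambda p$ for some $\lambda>0$.

We consider two situations. In the first, time has been translated and reversed so that the collision occurs as $t\downarrow0$.

* **Collision ($t\downarrow 0$).** The distances within $\mathbf k$ tend to $0$. The distances $r_{il}$ with $i\in\mathbf k$, $l\notin\mathbf k$ are bounded away from $0$.
* **Parabolic motion ($t\to\infty$).** The distances within $\mathbf k$ lie between two positive multiples of $t^{2/3}$. The distances $r_{il}$ with $i\in\mathbf k$, $l\notin\mathbf k$ are at least a positive multiple of $t$.

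Nothing else is assumed about the bodies outside $\mathbf k$. In particular, total, partial and simultaneous collisions are all included.

**Theorem.** *In both situations there is a central configuration $p$, with $\nabla U(p)=-\frac29p$, such that*
$$t^{-2/3}z(t)\to p,\qquad t^{1/3}\dot z(t)\to\tfrac23\,p .$$
*The normalized configuration $z/\|z\|$ has finite length as $t\downarrow0$, respectively as $t\to\infty$, and it converges to the single normalized central configuration $p/\|p\|$.*

This contains both main theorems of Wang and Yu [18, Theorems 1.5 and 1.9], together with their finite-length conclusions.

### Previous results

At a collision, the estimates of Sundman and Sperling give $\|z\|\asymp t^{2/3}$ and $\|\dot z\|\asymp t^{-1/3}$; see [16] and [6, §6]. By a theorem going back to Chazy [2], $z/\|z\|$ approaches the *set* of normalized central configurations. Duignan and Quaschner [5] give a recent treatment of these facts for clusters subject to bounded external forces. The infinite spin problem asks whether $z/\|z\|$ approaches a single point of that set.

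Moeckel and Montgomery [11] proved that it does for planar total collisions, provided the limiting central configuration is isolated modulo rotations. Still under isolation hypotheses, this was extended to planar partial collisions [7, 17], planar parabolic motions [17], and spatial total collisions [12]. Total collisions in $\mathbb R^d$ with a limit of dimension $d$ or $d-1$ were treated in [20].

Wang and Yu [18] removed all these restrictions. Theirs is the only proof of the full result that I know. In the numbering of the September 2026 version, it has the following steps.

1. They estimate the tidal force exerted by the outside bodies (Lemma 2.1).
2. They prove a finite-length theorem for second-order gradient systems with variable friction on a Riemannian manifold (Theorem 3.2). It uses the deformed energy of Haraux and Jendoubi [8]. It assumes that the orbit approaches a compact critical set and that its velocity tends to zero.
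3. They derive the equations of the cluster in McGehee coordinates (Proposition 4.1).
4. They quote the Sundman–Sperling estimates. With these and a limit-set argument they verify the assumptions of step 2 (Lemma 4.2 and Proposition 4.3).
5. They adapt steps 3 and 4 to parabolic motion, using separate velocity and energy estimates (Section 5).

### What is new

The convergence theorem is due to Wang and Yu. The contribution here is a simpler proof, based on three observations.

* **No blow-up coordinates are needed.** If we divide $z$ by $t^{2/3}$ instead of by $\|z\|$, both cases become one equation in a flat space, with constant friction $\pm1$. The trivial bound on the external force is enough.
* **No preliminary asymptotic theory is needed.** The Proposition in §2 gives convergence as soon as the ordinary energy of that equation does not tend to $-\infty$. It does not assume that the orbit is bounded, stays away from collisions, or slows down. Integrating the equation over an interval of length about one replaces both the deformed energy and the limit-set argument.
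* **The energy condition is easy to check.** It is immediate for parabolic motion. At a collision it follows from the elementary identity (8).

Several ingredients are borrowed. The rescaling by $t^{2/3}$ with logarithmic time is classical in the study of total collisions [13, 19]. Combining logarithmic time with the Łojasiewicz inequality is Simon's method for uniqueness of blow-up limits [14, 15]. Convergence theorems for precompact orbits of damped analytic systems are in [8] and, with decaying forcing, in [3, 9]. Summing square roots of energy drops is familiar from descent methods and geometric flows; compare [1, 4]. We absorb the forcing into the energy as in [18]. The boundedness of the cluster energy is due to Sperling [16], and our short derivation is close to that in [5, §3.1].

The only result we use without proof is the following, which is also used in [11] and [18].

**Łojasiewicz inequality** [10]. *Let $W$ be real analytic near a point $y_0$ of a finite-dimensional Euclidean space. Then there are $C>0$ and $\theta\in(0,1)$ such that*
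$$|W(y)-W(y_0)|^\theta\le C\|\nabla W(y)\|$$
*for all $y$ in a neighborhood of $y_0$.*

Below, $C$ denotes a positive constant that may change from line to line.

## 2. A convergence criterion

**Proposition.** *Let $W$ be real analytic on an open subset $\Omega$ of a finite-dimensional Euclidean space, and suppose that every sublevel set $\{y\in\Omega:W(y)\le M\}$ is compact. Let $\sigma\in\{1,-1\}$, and let $x:[\tau_0,\infty)\to\Omega$ be a $C^2$ solution of*
$$x''+\sigma x'=\nabla W(x)+g(\tau),\qquad \|g(\tau)\|\le e^{-\tau}. \tag{1}$$
*Suppose that the energy*
$$E=\sigma\big(\tfrac12\|x'\|^2-W(x)\big)$$
*does not tend to $-\infty$ as $\tau\to\infty$. Then $x$ has finite length and converges to a critical point of $W$ in $\Omega$, and $x'\to0$.*

**Proof.** *Step 1: the energy drop controls the length.* Put
$$u=\|x'\|+e^{-\tau},\qquad F=E+\tfrac12e^{-2\tau}.$$
By (1), $E'=-\|x'\|^2+\sigma\langle g,x'\rangle$. Hence
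$$-F'\ \ge\ \|x'\|^2-e^{-\tau}\|x'\|+e^{-2\tau}\ \ge\ \tfrac14u^2\ >\ 0 .$$
So $F$ is strictly decreasing, and by hypothesis its limit is finite. After adding a constant to $W$, we may assume that the limit is $0$. Then $F>0$.

For integers $j\ge\tau_0$ let
$$\delta_j=\sqrt{F(j)-F(j+1)} .$$
These numbers are positive and tend to $0$. By the Cauchy–Schwarz inequality,
$$\int_j^{j+1}u\,d\tau\le2\delta_j. \tag{2}$$
We will show that $\sum\delta_j<\infty$.

*Step 2: the energy drop controls the gradient.* By (2), there are times $a_j\in[j,j+\frac13]$ and $b_j\in[j+\frac23,j+1]$ at which $u\le6\delta_j$. Put $x_j=x(a_j)$. We have $|F+\sigma W(x)|\le\frac12u^2$ at all times, and $0\le F(j)-F(a_j)\le\delta_j^2$. Therefore
$$|F(j)+\sigma W(x_j)|\le19\,\delta_j^2. \tag{3}$$
In particular $W(x_j)\to0$. From now on $j$ is large, so that $x_j$ lies in the compact set $K=\{|W|\le1\}$.

Choose $\rho>0$ so that the closed $\rho$-neighborhood of $K$ lies in $\Omega$, and let $L$ bound the Hessian of $W$ there. By (2), $\|x-x_j\|\le2\delta_j\le\rho$ on $[j,j+1]$. Hence $\|\nabla W(x)-\nabla W(x_j)\|\le2L\delta_j$ on that interval.

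Integrating (1) from $a_j$ to $b_j$ gives
$$(b_j-a_j)\nabla W(x_j)=x'(b_j)-x'(a_j)+\int_{a_j}^{b_j}(\sigma x'-g)\,d\tau+\int_{a_j}^{b_j}\big(\nabla W(x_j)-\nabla W(x)\big)\,d\tau .$$
Since $\|\sigma x'-g\|\le u$, the right side has norm at most $(12+2+2L)\delta_j$. As $b_j-a_j\ge\frac13$, we obtain
$$\|\nabla W(x_j)\|\le C\delta_j. \tag{4}$$

*Step 3: summation.* Every accumulation point of the sequence $(x_j)\subset K$ lies in the compact set $\{W=0\}$. Cover this set by finitely many of the open neighborhoods that the Łojasiewicz inequality provides at its points. Their union contains $x_j$ for all large $j$. Choose $\theta\in[\frac12,1)$ at least as large as each of the finitely many exponents. Since $|W(x_j)|\le1$,
$$|W(x_j)|^\theta\le C\|\nabla W(x_j)\| .$$
Combining this with (3), (4) and $2\theta\ge1$, we get
$$F(j)^\theta\le|W(x_j)|^\theta+(19\,\delta_j^2)^\theta\le C\delta_j .$$
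Consequently
$$\delta_j=\frac{F(j)-F(j+1)}{\delta_j}\le C\,\frac{F(j)-F(j+1)}{F(j)^\theta}\le C\int_{F(j+1)}^{F(j)}s^{-\theta}\,ds .$$
Since $s^{-\theta}$ is integrable at $0$, it follows that $\sum\delta_j<\infty$.

By (2), $x$ has finite length, so it converges. Its limit $p=\lim x_j$ lies in $K\subset\Omega$, and $\nabla W(p)=0$ by (4). Finally, on $[j,j+1]$ equation (1) gives
$$\|x'\|\le\|x'(a_j)\|+\int_j^{j+1}\big(u+\|\nabla W(x)\|\big)\,d\tau\le C\delta_j ,$$
so $x'\to0$. ∎

## 3. Proof of the Theorem

### The rescaled equation

The internal forces of the cluster sum to zero, so Newton's equations give
$$\ddot z=\nabla U(z)+f(t). \tag{5}$$
Here $f_i$ is the acceleration of body $i$ due to the bodies outside $\mathbf k$, minus the mass-weighted mean of these accelerations over $\mathbf k$. By the inverse square law, $f=O(1)$ in the collision case and $f=O(t^{-2})$ in the parabolic case.

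Take $\sigma=-1$ in the collision case and $\sigma=1$ in the parabolic case. Set
$$t=e^{3\sigma\tau},\qquad z(t)=t^{2/3}x(\tau),$$
so that $\tau\to+\infty$ in both cases. Writing $'=d/d\tau$, we have
$$\dot z=\tfrac13t^{-1/3}(2x+\sigma x'),\qquad \ddot z=\tfrac19t^{-4/3}(x''+\sigma x'-2x). \tag{6}$$
Since $\nabla U(z)=t^{-4/3}\nabla U(x)$, equation (5) becomes
$$x''+\sigma x'=\nabla W(x)+g,\qquad W(x)=\|x\|^2+9U(x),\qquad g=9t^{4/3}f .$$

We have $g=O(e^{-4\tau})$ in the collision case and $g=O(e^{-2\tau})$ in the parabolic case. Thus (1) holds for large $\tau$. The function $W$ is analytic on $\Omega$. It tends to $+\infty$ at infinity and at $\partial\Omega$, so its sublevel sets are compact. To apply the Proposition, it remains to check that $E$ does not tend to $-\infty$.

### The parabolic case

By hypothesis, the mutual distances in the configuration $x$ are bounded above and bounded away from $0$. So $W(x)$ is bounded, and $E\ge-W(x)$ is bounded below.

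### The collision case

We work on an interval $(0,t_0]$ on which $z$ and $f$ are bounded. Put
$$I=\|z\|^2,\qquad h=\tfrac12\|\dot z\|^2-U(z),\qquad A(t)=\int_t^{t_0}\|\dot z(s)\|^2\,ds .$$
Equation (5) and Euler's identity $\langle z,\nabla U(z)\rangle=-U(z)$ give
$$\dot h=\langle f,\dot z\rangle,\qquad \ddot I=\|\dot z\|^2+2h+2\langle f,z\rangle. \tag{7}$$
By the first identity and Cauchy–Schwarz, $|h|\le C\big(1+\sqrt{A(t)}\big)$ throughout $[t,t_0]$. Integrating the second identity over $[t,t_0]$ therefore gives
$$\dot I(t)\le-A(t)+C\big(1+\sqrt{A(t)}\big).$$
If $A(t)\to\infty$ as $t\downarrow0$, then $\dot I<0$ for all small $t$. This is impossible, because $I>0$ and $I(0+)=0$. So the monotone function $A$ is bounded. It follows that $h$ is bounded and that
$$I(t)\le\Big(\int_0^t\|\dot z\|\,ds\Big)^2\le t\int_0^t\|\dot z\|^2\,ds\le Ct .$$

By (6), $x'=2x-3t^{1/3}\dot z$. Substituting this into $E=W(x)-\frac12\|x'\|^2$ and using $U(x)=t^{2/3}U(z)$, we find
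$$E=-t^{-4/3}I+3t^{-1/3}\dot I-9t^{2/3}h=3\,\frac{d}{dt}\big(t^{-1/3}I\big)-9t^{2/3}h. \tag{8}$$
The function $t^{-1/3}I$ is positive and tends to $0$ as $t\downarrow0$. Hence its derivative is positive at arbitrarily small times $t$. Also $t^{2/3}h\to0$. Therefore $\limsup_{\tau\to\infty}E\ge0$.

### Conclusion

The Proposition applies in both cases. The curve $x=t^{-2/3}z$ has finite length and converges to a point $p\in\Omega$ with
$$0=\nabla W(p)=2p+9\nabla U(p).$$
Thus $p$ is a central configuration, and by homogeneity so is $p/\|p\|$. Since $x'\to0$, equation (6) gives $t^{1/3}\dot z\to\frac23p$.

Finally, $p\neq0$ because $p\in\Omega$, and $\|(x/\|x\|)'\|\le\|x'\|/\|x\|$. Hence the curve $z/\|z\|=x/\|x\|$ has finite length and converges to $p/\|p\|$. ∎
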